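\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rest}{{\restriction}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\Homeo}{{\rm Homeo}}
\newcommand{\Act}{{\rm Act}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tQ}{\widetilde Q}

\begin{document}

\title[Actions of torsion-free groups on the pseudoarc]{Actions of torsion-free groups on the pseudoarc\\ through equivariant inverse limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every countable torsion-free group $\Gamma$, the space of actions of $\Gamma$ on the pseudoarc $P$ has a dense conjugacy class. Po\'or and Solecki proved this for free groups. The result follows from an exact statement: the product of countably many actions of $\Gamma$ on $P$ is a factor of a single action of $\Gamma$ on $P$. The extension to all countable groups is false. We give a virtually free counterexample and a virtually abelian one.
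\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $P$ be the pseudoarc, and let $\Homeo(P)$ carry the topology of uniform convergence. For a countable group $\Gamma$, let $\Act(\Gamma,P)$ be the space of all homomorphisms from $\Gamma$ to $\Homeo(P)$. It is a closed subset of $\Homeo(P)^\Gamma$, so it is Polish, and $\Homeo(P)$ acts on it by conjugation. Our main result is the following.

\begin{theorem}\label{T:main}
For each countable torsion-free group $\Gamma$, the conjugacy action of $\Homeo(P)$ on $\Act(\Gamma,P)$ has a dense orbit.
\end{theorem}

The case $\Gamma=\bbZ$ goes back to a conjecture of Kwiatkowska \cite{Kw} and is a theorem of Bice and Malicki \cite{BM}. The closest earlier result is due to Po\'or and Solecki \cite[Theorem~1.1]{PS}, who found dense diagonal conjugacy classes in $\Homeo(P)^n$ and $\Homeo(P)^\bbN$. That is Theorem~\ref{T:main} for free groups. Their argument handles each generator separately and does not preserve relations between generators. We know of no earlier result covering even $\bbZ^2$, for which Theorem~\ref{T:main} gives a commuting pair of homeomorphisms whose conjugates approximate every commuting pair. For related work on other compact spaces, see \cite{DMT}, \cite{Ho}, \cite{Ma}.

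On the Cantor set, the analogue of Theorem~\ref{T:main} holds for all countable groups, since one can take the product of a dense sequence of actions; see \cite{Ho}. We use the same strategy. A product of pseudoarcs is not a pseudoarc, so the work lies in proving the following substitute.

\begin{theorem}\label{T:joint}
Let $\Gamma$ be a countable torsion-free group, and let $\alpha_i\in\Act(\Gamma,P)$ for $i\in\bbN$. There exist $\alpha\in\Act(\Gamma,P)$ and a continuous equivariant surjection
\[
(P,\alpha)\to\prod_{i\in\bbN}(P,\alpha_i).
\]
\end{theorem}

In view of the Cantor set, one would expect Theorem~\ref{T:main} to hold for every countable group. It does not. In fact, the theorem of Po\'or and Solecki does not even pass to finite extensions of free groups. For a prime $p$, put
\[
\Gamma_p=\langle a_1,a_2,a_3,a_4\mid a_1^p,\ a_2^p,\ a_3^p,\ a_4^p,\ [a_1,a_2],\ [a_2,a_3],\ [a_3,a_4]\rangle,
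\]
and let $\Gamma_p'$ be obtained by adding the relator $[a_4,a_1]$. The group $\Gamma_p$ is an iterated amalgam of three finite groups, so it is virtually free. The group $\Gamma_2'$ is the square of the infinite dihedral group, so it contains $\bbZ^2$ with index $4$.

\begin{theorem}\label{T:neg}
If $\Gamma=\Gamma_p$ or $\Gamma=\Gamma_p'$, then the conjugacy action of $\Homeo(P)$ on $\Act(\Gamma,P)$ has no dense orbit.
\end{theorem}

So there is no prime $p$ for which $p$-torsion can be allowed in Theorem~\ref{T:main}. We do not determine exactly which groups with torsion satisfy its conclusion. Nor do we extend the refinement \cite[Theorem~1.2]{PS}, in which the action is by automorphisms of the pre-pseudoarc.

The main step toward Theorem~\ref{T:joint} is Theorem~\ref{T:wand}. It lifts an arbitrary action on $P$ to an action on a pseudoarc $Z$ having an open set $U$ whose translates are pairwise disjoint and together meet every non-degenerate subcontinuum. Over $U$ a second action can be inserted with no regard for the relations of $\Gamma$. The model for this step is the theorem of Lewis \cite{L2}, in which the points of a curve are blown up to pseudoarcs and individual homeomorphisms are lifted. Here the lifts have to form a group action.

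The space $Z$ is an inverse limit of $\Gamma$-spaces over $P$ whose fibers are $1$-skeleta of cubes with coordinates indexed by elements of $\Gamma$. The bonding maps are built in two stages. In Section~\ref{S:grid}, we arrange that, in a given finite set of coordinates, they factor through a tree. This is where torsion-freeness is used. In Section~\ref{S:fold}, we replace the tree by an arc with the help of a self-similar path. Theorems~\ref{T:main} and~\ref{T:joint} are proved in Section~\ref{S:dense}, and Theorem~\ref{T:neg} in Section~\ref{S:neg}.

\subsection*{Notation and conventions}
The published results on the pseudoarc that we need are listed as (F1)--(F5) in Appendix~\ref{A:pseudo}, along with two lemmas that do not involve groups. A {\bf $\Gamma$-pseudoarc} is a pseudoarc with an action of $\Gamma$ by homeomorphisms. The identity of $\Gamma$ is $e$. All metrics are denoted by $d$, and $[A]_\eta$ is the closed $\eta$-neighborhood of a set $A$. Paths are concatenated from left to right, and $\gamma^{-1}$ is the reverse of $\gamma$.

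In Sections~\ref{S:grid}--\ref{S:dense}, $\Gamma$ is a countable torsion-free group and $X$ is a $\Gamma$-pseudoarc.

\section{Grids and coherent lifts}\label{S:grid}

\subsection{The spaces associated with chains}

For $S\subseteq\Gamma$, the {\bf grid} $Q_S$ is the set of all $\xi\in\bbR^S$ with at most one non-integer coordinate. Its {\bf vertices} are the points of $\bbZ^S$. We have the restrictions $\xi\mapsto\xi\rest R$ for $R\subseteq S$, and the translations $g\colon Q_S\to Q_{gS}$ given by $(g\xi)(gh)=\xi(h)$.

For finite $S$, the grid is a connected graph. Let $\tQ_S$ be its universal cover, realized as the set of homotopy classes of paths starting at $0$. It is a tree with edges of length $1$. Restrictions and translations lift canonically to $1$-Lipschitz maps between these trees, and we keep the same notation for the lifts. A family of points $u_R\in\tQ_R$ is {\bf coherent} if $u_R\rest R'=u_{R'}$ whenever $R'\subseteq R$.

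A {\bf box} is a set $B=Q_S\cap\prod_{g\in S}I_g$, where each $I_g$ is $\bbR$ or a compact, possibly degenerate, interval with integer endpoints. Boxes are connected. A path in $B\rest R$ starting at the restriction of a vertex of $B$ extends to a path in $B$ starting at that vertex, by keeping the other coordinates constant. Hence, if $\Sigma\subseteq\tQ_S$ is a component of the preimage of $B$, then $\Sigma\rest R$ is a component of the preimage of $B\rest R$.

A {\bf chain} is a cover $\cA=(A_0,\dots,A_m)$ of $X$ by non-empty open sets with $\overline{A_i}\cap\overline{A_j}=\emptyset$ for $|i-j|>1$. There are chains of arbitrarily small mesh. Let $J_\cA(x)$ and $\overline J_\cA(x)$ be the convex hulls in $\bbR$ of $\{i\mid x\in A_i\}$ and $\{i\mid x\in\overline{A_i}\}$. For $x'$ close to $x$,
\begin{equation}\label{E:semi}
J_\cA(x)\subseteq J_\cA(x')\;\hbox{ and }\;\overline J_\cA(x')\subseteq\overline J_\cA(x).
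\end{equation}
Define
\[
Y_\cA=\{(x,\xi)\in X\times Q_\Gamma\mid \xi(g)\in\overline J_\cA(g^{-1}x)\hbox{ for all }g\in\Gamma\}.
\]
This is a compact metrizable space on which $\Gamma$ acts diagonally. The projection $\pi\colon Y_\cA\to X$ is equivariant. Its fibers are inverse limits of compact boxes, so they are non-empty continua. Put
\[
V_\cA=Y_\cA\cap(X\times\bbZ^\Gamma)\;\hbox{ and }\;U_\cA=\{(x,\xi)\in Y_\cA\mid\xi(e)\notin\bbZ\}.
\]
The translates of the open set $U_\cA$ are pairwise disjoint, and their union is $Y_\cA\setminus V_\cA$.

A {\bf step} of $\cA$ at $h\in\Gamma$ over $x\in X$ is a triple $\sigma=(h,v,v')$, where $v=(x,\beta)$ and $v'=(x,\beta')$ are in $V_\cA$ and $\beta,\beta'$ agree outside $\{h\}$. We allow $v=v'$. We put $g\sigma=(gh,gv,gv')$.

\subsection{Coherent lifts}

Fix a chain $\cA$, and let
\[
Q_S(x)=Q_S\cap\prod_{g\in S}J_\cA(g^{-1}x).
\]
Note that $\{x\}\times Q_\Gamma(x)\subseteq Y_\cA$. For finite $S$, a {\bf sheet} over $x$ is a component of the preimage of $Q_S(x)$ in $\tQ_S$. A {\bf field} on $X'\subseteq X$ assigns to each $x\in X'$ a sheet $\Sigma(x)$ over $x$, so that $\Sigma(x)\subseteq\Sigma(x')$ for all $x'\in X'$ close enough to $x$. Two fields that agree at a point agree near it.

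Fix also a finite set $F\subseteq\Gamma$ with $e\in F$. Call a set {\bf small} if it is contained in $gF$ for some $g\in\Gamma$.

\begin{theorem}\label{T:lift}
There exist a field $\Sigma_F$ on $X$ of sheets in $\tQ_F$, a chain $\cB$, vertices $u_S(v)\in\tQ_S$ for small $S$ and $v\in V_\cB$, and paths $\gamma_\sigma$ for the steps $\sigma$ of $\cB$, with the following properties. Here $v=(x,\beta)$, $v'=(x,\beta')$, and $\sigma=(h,v,v')$.
\begin{enumerate}
\item[(i)] The family $(u_S(v))_S$ is coherent, $u_S(v)$ depends only on $\beta\rest S$, $u_{gS}(gv)=gu_S(v)$, and $u_F(v)\in\Sigma_F(x)$.
\item[(ii)] Let $\omega(v)=(u_{\{g\}}(v))_{g\in\Gamma}\in\bbZ^\Gamma$. Then $\gamma_\sigma$ is a path in $Q_\Gamma(x)$ from $\omega(v)$ to $\omega(v')$, $\gamma_{g\sigma}=g\gamma_\sigma$, and $\gamma_\sigma\rest F$ lifts to a path from $u_F(v)$ to $u_F(v')$.
\item[(iii)] The coordinates of $\gamma_\sigma$ outside $hF^{-1}F$ are constant. Those in $hF^{-1}F$ depend only on $h$ and the restrictions of $\beta,\beta'$ to $hF^{-1}F$. If $v=v'$, then $\gamma_\sigma$ is constant.
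\end{enumerate}
\end{theorem}

We need two lemmas. The successive corrections in the first one are of the kind used in Moore's proof that simplicial groups are Kan complexes.

\begin{lemma}\label{L:kan}
Let $S$ be finite, let $B\subseteq Q_S$ be a box, and let $\mathcal R$ be a family of subsets of $S$ closed under taking subsets. Let $\omega'$ be a vertex of $B$, and let $(u'_R)_{R\in\mathcal R}$ be coherent, with $u'_R$ lying over $\omega'\rest R$.
\begin{enumerate}
\item[(i)] Let $\omega$ and $(u_R)_{R\in\mathcal R}$ be another such pair, and assume that each geodesic $[u_R,u'_R]$ lies over $B\rest R$. Then there is a path $\gamma$ in $B$ from $\omega$ to $\omega'$ such that $\gamma\rest R$ lifts to a path from $u_R$ to $u'_R$ for each $R\in\mathcal R$.
\item[(ii)] Let $\Sigma$ be a component of the preimage of $B$ with $u'_R\in\Sigma\rest R$ for all $R\in\mathcal R$. Then there is $u'\in\Sigma$ over $\omega'$ with $u'\rest R=u'_R$ for all $R\in\mathcal R$.
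\end{enumerate}
\end{lemma}

\begin{proof}
(i) Start with any path $\gamma$ in $B$ from $\omega$ to $\omega'$, and treat the sets $R\in\mathcal R$ in order of non-decreasing size. When treating $R$, let $\alpha$ be the projection of $[u_R,u'_R]$ to $Q_R$, and consider the loop $\lambda=\alpha\cdot(\gamma\rest R)^{-1}$. For $R'\subsetneq R$, both $\alpha\rest R'$ and $\gamma\rest R'$ lift to paths from $u_{R'}$ to $u'_{R'}$, so $\lambda\rest R'$ is null-homotopic. Extend $\lambda$ by constants to a loop $\hat\lambda$ in $B$ at $\omega$, and replace $\gamma$ by $\hat\lambda\cdot\gamma$. The requirement for $R$ now holds. If $R''$ was treated earlier, then $R''\cap R\subsetneq R$, and $\hat\lambda\rest R''$ is an extension by constants of $\lambda\rest(R''\cap R)$. So it is null-homotopic, and the requirement for $R''$ is preserved.

(ii) Pick a vertex $u\in\Sigma$, apply (i) with $u_R=u\rest R$, and let $u'$ be the endpoint of the lift of $\gamma$ starting at $u$.
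\end{proof}

\begin{lemma}\label{L:field}
There are fields $\Sigma_S$ on $X$, for all finite $S\subseteq\Gamma$, such that $\Sigma_S(x)\rest R=\Sigma_R(x)$ for $R\subseteq S$, and $\Sigma_{gS}(gx)=g\Sigma_S(x)$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. The stabilizer of a non-empty finite subset of $\Gamma$ is a finite group, so it is trivial since $\Gamma$ is torsion-free. It therefore suffices to define $\Sigma_S$ for one set $S$ in each orbit and to translate it. Call a sheet $\Sigma\subseteq\tQ_S$ over $x$ {\bf good} if $\Sigma\rest R=\Sigma_R(x)$ for all $R\subsetneq S$. We need a field of good sheets on $X$.

Such fields exist locally. Fix $x$ and a vertex $\omega$ of $Q_S(x)$. By Lemma~\ref{L:kan}(ii) and induction on $|R|$, there is a coherent family $u_R\in\Sigma_R(x)$, $R\subsetneq S$, lying over the restrictions of $\omega$. By the same lemma with $B=Q_S$, some $u\in\tQ_S$ over $\omega$ has these restrictions. For $x'$ near $x$, there is by \eqref{E:semi} a sheet over $x'$ containing $u$, and it is good since $u_R\in\Sigma_R(x')$. These sheets form a field.

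Let $\Delta$ be the group of all deck transformations $\delta$ of $\tQ_S$ with $(\delta y)\rest R=y\rest R$ for all $y$ and all $R\subsetneq S$. It acts on the good sheets over $x$, and this action is transitive. Indeed, given good sheets $\Sigma,\Sigma'$ and a vertex $u\in\Sigma$, Lemma~\ref{L:kan}(ii) gives $u'\in\Sigma'$ over the same vertex of $Q_S$ and with the same proper restrictions. The deck transformation taking $u$ to $u'$ is in $\Delta$ by uniqueness of lifts.

Take finitely many closed sets $E_i$, whose interiors cover $X$, carrying fields $\Sigma^i$ of good sheets. The compact set $E_i\cap E_j$ is covered by the relatively open sets $\{x\mid\Sigma^i(x)=\delta\Sigma^j(x)\}$, $\delta\in\Delta$. So, for a chain $(C_k)$ of small enough mesh, there are $i(k)$ and $\delta_k\in\Delta$ with $C_k\subseteq E_{i(k)}$ and
\[
\Sigma^{i(k)}=\delta_k\Sigma^{i(k+1)}\;\hbox{ on }\;C_k\cap C_{k+1}.
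\]
Put $\Sigma_S=\delta_0\cdots\delta_{k-1}\Sigma^{i(k)}$ on $C_k$. These definitions agree on the overlaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lift}]
Take the fields from Lemma~\ref{L:field}. We arrange (i) together with $u_S(v)\in\Sigma_S(x)$ for all small $S$. The small sets form finitely many orbits. We treat them in order of size, refining $\cB$ each time. If $\cB'$ refines $\cB$, fix $\rho$ with $B'_j\subseteq B_{\rho(j)}$. The map $(x,\beta)\mapsto(x,\rho\circ\beta)$ from $V_{\cB'}$ to $V_\cB$ transfers the functions already defined to $V_{\cB'}$, with their properties.

Let $S\ni e$ represent the next orbit. For each $v=(x,\beta)\in V_\cB$, Lemma~\ref{L:kan}(ii) gives a vertex $a(x,\beta\rest S)\in\Sigma_S(x)$ whose proper restrictions are the $u_R(v)$. Each $x$ has a neighborhood whose points $x'$ satisfy
\[
\Sigma_S(x)\subseteq\Sigma_S(x')\;\hbox{ and }\;\overline J_\cB(g^{-1}x')\subseteq\overline J_\cB(g^{-1}x)\hbox{ for all }g\in S.
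\]
Choose $\cB'$ refining $\cB$ so that each $\overline{B'_j}$ lies in such a neighborhood of some point $x_j$. For $(x,\beta)\in V_{\cB'}$, put
\[
u_S(x,\beta)=a\big(x_{\beta(e)},(\rho\circ\beta)\rest S\big),
\]
and define $u_{gS}$ by translation. This proves (i).

Let now $\sigma=(e,v,v')$ be a step over $x$, and let $S_0=F^{-1}F$. Let $B\subseteq Q_{S_0}$ be the smallest box such that $[u_S(v),u_S(v')]$ lies over $B\rest S$ for all small $S\subseteq S_0$. This geodesic is contained in $\Sigma_S(x)$, so $B\subseteq Q_{S_0}(x)$. Apply Lemma~\ref{L:kan}(i) to the family of small subsets of $S_0$, making the choice depend only on $\beta\rest S_0$ and $\beta'\rest S_0$. Extend the resulting path by the constants $\omega(v)(g)=\omega(v')(g)$, $g\notin S_0$, to get $\gamma_\sigma$.

Then $\gamma_\sigma\rest S$ lifts to a path from $u_S(v)$ to $u_S(v')$ for every small $S$. For $S\subseteq S_0$, this holds by construction. If $S\not\subseteq S_0$, then $e\notin S$. In this case $u_S(v)=u_S(v')$, and $\gamma_\sigma\rest S$ is an extension by constants of the null-homotopic loop $\gamma_\sigma\rest(S\cap S_0)$. Putting $\gamma_{g\sigma}=g\gamma_\sigma$, we obtain (ii) and (iii).
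\end{proof}

\section{Folding the fibers}\label{S:fold}

The following theorem supplies the bonding maps. In the limit, points (ii), (iii), and (iv) will make the fibers chainable, hereditarily indecomposable, and terminal, respectively.

\begin{theorem}\label{T:bond}
Let $\cA$ be a chain, fix a metric on $Y_\cA$, and let $\epsilon>0$. There exist a chain $\cC$ of mesh less than $\epsilon$ and a continuous equivariant map $\Theta\colon Y_\cC\to Y_\cA$, with $\pi\circ\Theta=\pi$, such that the following hold.
\begin{enumerate}
\item[(i)] $\Theta(V_\cC)\subseteq V_\cA$, and $\Theta(U_\cC)$ meets $gU_\cA$ for only finitely many $g$.
\item[(ii)] On each fiber $\pi^{-1}(x)\subseteq Y_\cC$ there is a continuous function $t$ into $[0,1]$ such that $t(y)=t(y')$ implies $d(\Theta(y),\Theta(y'))\leq\epsilon$.
\item[(iii)] If $K,K'$ are intersecting subcontinua of a fiber of $Y_\cC$, then $\Theta(K)\subseteq[\Theta(K')]_\epsilon$ or $\Theta(K')\subseteq[\Theta(K)]_\epsilon$.
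\item[(iv)] If $K\subseteq Y_\cC$ is a continuum with $\diam\pi(K)\geq\epsilon$, then $\Theta\big(\pi^{-1}(\pi(K))\big)\subseteq[\Theta(K)]_\epsilon$.
\end{enumerate}
\end{theorem}

Here is the idea. We surround each path $\gamma_\sigma$ with loops, so that in the coordinates $F$ all the resulting paths over $x$ run along a single path $\mu_x$. The loops let us move from one place in $\mu_x$ to another. Equivariance forces us to insert the corresponding loops for the sets $gF$ as well. These are seen in $F$, so $\mu_x$ has to contain their images, while the loops are themselves made from $\mu$. We resolve this circularity by the classical device of approximating a non-expansive map by a contraction.

Fix a finite set $F\ni e$ and $\eta>0$ such that points $(x,\xi),(x',\xi')$ of $Y_\cA$ are within $\epsilon$ whenever
\begin{equation}\label{E:eta}
d(x,x')\leq\eta\;\hbox{ and }\;|\xi(g)-\xi'(g)|\leq4\eta\hbox{ for all }g\in F.
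\end{equation}
Apply Theorem~\ref{T:lift}. All steps below are steps of $\cB$. Write
\[
V=V_\cB,\quad u=u_F,\quad D=FF^{-1},\quad G=DF.
\]
The set $D$ is symmetric and consists of those $g$ for which $gF$ meets $F$.

\subsection{A finite tree}

The {\bf type} of $v=(x,\beta)\in V$ is $c(v)=(u(g^{-1}v))_{g\in D}$. It depends only on $\beta\rest G$. The {\bf pattern} of a step $\sigma=(h,v,v')$ is $(c(v),\tilde\gamma_\sigma,c(v'))$, where $\tilde\gamma_\sigma$ is the lift of $\gamma_\sigma\rest F$ from $u(v)$ to $u(v')$. By Theorem~\ref{T:lift},
\begin{equation}\label{E:far}
h\notin G\;\Rightarrow\;c(v)=c(v')\hbox{ and }\tilde\gamma_\sigma\hbox{ is constant}.
\end{equation}
In that case, $\sigma$ has the same pattern as $(e,v,v)$. For $h\in G$, the pattern depends only on $h$ and on the coordinates of $v,v'$ in $GF^{-1}F$. So there are finitely many patterns $(c^i,\gamma^i,\bar c^{\,i})$, $1\leq i\leq r$, and the set $X_i$ of points over which some step has the $i$-th pattern is compact.

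For a vertex $a\in\tQ_S$ and $R\subseteq S$, consider the map $Q_R\to Q_S$ that fills in the missing coordinates with those of $a$. Let $\iota^a_R\colon\tQ_R\to\tQ_S$ be its lift taking $a\rest R$ to $a$. By uniqueness of lifts, for $S'\subseteq S$,
\begin{equation}\label{E:iota}
\iota_R^a(y)\rest S'=\iota^{a\rest S'}_{R\cap S'}\big(y\rest(R\cap S')\big).
\end{equation}
For a type $c=(c_g)_{g\in D}$ and $g\in D$, define $\tau_{c,g}\colon\tQ_F\to\tQ_F$ by
\[
\tau_{c,g}(y)=\iota^{c_e}_{gF\cap F}\big((gy)\rest(gF\cap F)\big).
\]
This map is $1$-Lipschitz and takes $c_g$ to $c_e$. The map $\tau_{c,e}$ is the identity.

\begin{lemma}\label{L:tree}
There is a finite subtree $T\subseteq\tQ_F$ that contains all the paths $\gamma^i$ and is mapped into itself by every $\tau_{c,g}$.
\end{lemma}

\begin{proof}
Let $T^0$ be a finite subtree containing all the $\gamma^i$. It contains $u(V)$. For a non-empty small set $S$, let $T_S^0$ be the union of the finitely many trees $(gT^0)\rest S$ with $gF\supseteq S$. Each of these contains $u_S(V)$, so $T^0_S$ is a finite tree. Let $T_\emptyset=\tQ_\emptyset$, and define by induction on $|S|$
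\[
T_S=T^0_S\cup\bigcup\{\iota_R^{u_S(v)}(T_R)\mid R\subsetneq S,\ v\in V\}.
\]
There are finitely many sets in this union, and each is a finite tree meeting $u_S(V)$. So $T_S$ is a finite tree. Clearly $gT_S=T_{gS}$. By \eqref{E:iota} and induction, $T_S\rest S'\subseteq T_{S'}$ for $S'\subseteq S$. Thus $T=T_F$ is as required.
\end{proof}

Put $T(x)=T\cap\Sigma_F(x)$. It is a non-empty subtree, and $T(x)\subseteq T(x')$ for $x'$ near $x$. Call a type $c$ {\bf admissible} at $x$ if $c_g\in T(g^{-1}x)$ for all $g\in D$. In that case
\begin{equation}\label{E:adm}
\tau_{c,g}\big(T(g^{-1}x)\big)\subseteq T(x),
\end{equation}
because the left side is a connected subset of $T$ that lies over $Q_F(x)$ and contains $c_e$. Let $O_i$ be the set of all $x$ such that $c^i$ and $\bar c^{\,i}$ are admissible at $x$ and $\gamma^i$ lies in $T(x)$. It is open and contains $X_i$. Fix continuous functions $\theta_i\colon X\to[0,1]$ equal to $1$ on $X_i$ and to $0$ outside $O_i$.

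For $a,y\in T$ and $s\in[0,1]$, let $\langle a,y\rangle_s$ be the point of $[a,y]$ at distance $s\,d(a,y)$ from $a$. It is continuous in all three variables. As $T$ is a tree,
\begin{equation}\label{E:convex}
d\big(\langle a,y\rangle_s,\langle a,y'\rangle_s\big)\leq s\,d(y,y').
\end{equation}

There is a continuous map $o\colon X\to T$ with $o(x)\in T(x)$. To see this, list the vertices of $T$ as $a_1,\dots,a_m$. Choose continuous functions $\phi_j\colon X\to[0,1]$, with $\max_j\phi_j=1$, such that $\phi_j$ vanishes outside the open set $\{x\mid a_j\in T(x)\}$. Let $o_0$ be constant, let $o_j(x)=\langle o_{j-1}(x),a_j\rangle_{\phi_j(x)}$, and take $o=o_m$.

\subsection{A self-similar path}

Fix $N\geq1$ with $\diam(T)\leq N\eta$. Let
\[
M=\{j/(5r)\mid 0\leq j\leq5r\}\;\hbox{ and }\;n=|D\times M^2|.
\]
Given a path $\nu\colon[0,1]\to T$, a point $a\in T$, and $b=(s,s')\in M^2$, consider the following loop $\lambda$ at $a$. It runs along the geodesic to $\nu(s)$, then along $\nu$ from $s$ to $s'$, and then along the geodesic back to $a$. Each part is parametrized affinely by a third of the time. Put
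\[
\lambda^k(\nu,a,b)=\langle a,\lambda(\cdot)\rangle_{\min(k,N)/N}.
\]

A {\bf letter} of {\bf level} $k$ is a triple $(k,g,b)$ with $1\leq k\leq N+1$, $g\in\Gamma$, and $b\in M^2$. It is {\bf visible} if $g\in D$. A {\bf word} is a finite sequence of letters.

Let $\mathcal M$ be the space of continuous maps $\mu\colon X\times[0,1]\to T$ such that each path $\mu_x=\mu(x,\cdot)$ lies in $T(x)$. It is complete in the supremum metric, and it is non-empty because of $o$. Given $\mu\in\mathcal M$, $x\in X$, and a type $c$, assign to each visible letter the loop at $c_e$
\[
\ell_{x,c}(k,g,b)=\tau_{c,g}\circ\lambda^k(\mu_{g^{-1}x},c_g,b).
\]
Assign the constant loop at $c_e$ to all other letters. Extend $\ell_{x,c}$ to words by concatenation, giving equal time to all letters. The empty word gives a loop of zero duration. We note three properties of the loops of letters.
\begin{enumerate}
\item[(L1)] Raising the level by one moves the loop by at most $\eta$. Loops of level $1$ stay within $\eta$ of $c_e$. Levels $N$ and $N+1$ give the same loops.
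\item[(L2)] Exchanging the two entries of $b$ reverses the loop.
\item[(L3)] For $k\geq N$, the middle third of $\ell_{x,c}(k,e,(s,s'))$ is $\mu_x$ run from $s$ to $s'$.
\end{enumerate}

Enumerate $D\times M^2$ as $p_1,\dots,p_n$. Let $z_0$ be the empty word and, for $1\leq k\leq N$,
\[
z_k=z_{k-1}\,(k,p_1)\,z_{k-1}\,(k,p_2)\cdots z_{k-1}\,(k,p_n)\,z_{k-1}.
\]
Put $C^k_{x,c}=\ell_{x,c}(z_k)$. Exploring several branches to slowly increasing depths, as these loops do, is in the spirit of Lewis's construction of periodic homeomorphisms \cite{L1}.

The set $M$ cuts $[0,1]$ into $r$ groups of five consecutive intervals.

\begin{lemma}\label{L:fix}
There is $\mu\in\mathcal M$ such that, for each $i$ and each $x\in X_i$, the path $\mu_x$ on the second, third, and fourth intervals of the $i$-th group is uniformly within $\eta$ of
\[
C^N_{x,c^i},\quad\gamma^i,\quad C^N_{x,\bar c^{\,i}},
\]
respectively, after affine changes of parameter.
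\end{lemma}

\begin{proof}
Given $\mu\in\mathcal M$, consider on the five intervals of the $i$-th group the loop
\[
\zeta_{x,i}=[o(x),c^i_e]\cdot C^N_{x,c^i}\cdot\gamma^i\cdot C^N_{x,\bar c^{\,i}}\cdot[\bar c^{\,i}_e,o(x)].
\]
On this group, define
\[
\Psi(\mu)_x=\langle o(x),\zeta_{x,i}(\cdot)\rangle_{(1-1/N)\theta_i(x)}.
\]
If $x\in O_i$, this loop lies in $T(x)$ by \eqref{E:adm}. If $x\notin O_i$, it is constant at $o(x)$. It depends continuously on $x$, so $\Psi(\mu)\in\mathcal M$. By \eqref{E:convex}, and since the maps $\tau_{c,g}$ are $1$-Lipschitz, $\zeta_{x,i}$ is a $1$-Lipschitz function of $\mu$. By \eqref{E:convex} again, $\Psi$ is $(1-1/N)$-Lipschitz. Let $\mu$ be its fixed point. For $x\in X_i$, on the $i$-th group, $\mu_x$ is within $\diam(T)/N\leq\eta$ of $\zeta_{x,i}$.
\end{proof}

We fix this $\mu$ from now on.

\subsection{The paths replacing the steps}

For $v\in V$ over $x$ and a letter $(k,g,b)$, let $\Lambda_v(k,g,b)$ be the loop at $\omega(v)$ that is constant outside $gF$ and whose restriction to $gF$ is the projection to $Q_{gF}$ of
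\[
g\,\lambda^k\big(\mu_{g^{-1}x},u(g^{-1}v),b\big).
\]
It lies in $Q_\Gamma(x)$, since $\mu_{g^{-1}x}$ and $u(g^{-1}v)$ lie in $T(g^{-1}x)$. Extend $\Lambda_v$ to words as before. Let $\Gamma$ act on words by $h(k,g,b)=(k,hg,b)$. Directly from the definitions, $\Lambda_{hv}(hw)=h\Lambda_v(w)$, and the lift of $\Lambda_v(w)\rest F$ starting at $u(v)$ is $\ell_{x,c(v)}(w)$.

Put $H_{N+1}=G^{-1}D$ and $H_k=H_{k+1}D^2$ for $1\leq k\leq N$. Let $w_0$ be the empty word. For $1\leq k\leq N+1$, let
\[
w_k=w_{k-1}\,(k,q_1)\,w_{k-1}\,(k,q_2)\cdots w_{k-1}\,(k,q_m)\,w_{k-1},
\]
where $q_1,\dots,q_m$ is an enumeration of $H_k\times M^2$ repeated $n$ times. For a step $\sigma=(h,v,v')$ over $x$, define
\[
\Pi_\sigma=\Lambda_v(hw_{N+1})\cdot\gamma_\sigma\cdot\Lambda_{v'}(hw_{N+1})^{-1},
\]
with each factor taking a third of $[0,1]$. This is a path in $Q_\Gamma(x)$, and $\Pi_{g\sigma}=g\Pi_\sigma$. The lift of $\Pi_\sigma\rest F$ starting at $u(v)$ is
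\begin{equation}\label{E:f}
f_\sigma=\ell_{x,c(v)}(hw_{N+1})\cdot\tilde\gamma_\sigma\cdot\ell_{x,c(v')}(hw_{N+1})^{-1}.
\end{equation}

We say that a path $L\colon I\to T$ {\bf $\delta$-follows} a path $C\colon I'\to T$ from $s$ to $s'$ if there is a continuous $t\colon I\to I'$, starting at $s$ and ending at $s'$, with $d(L,C\circ t)\leq\delta$ on $I$. This notion is compatible with concatenation and reversal of $L$.

\begin{lemma}\label{L:follow}
Fix $x\in X$. For the type $c$ of a point of $V$ over $x$, let $E_k(c)$ be the image of $C^k_{x,c}$, so that $\{c_e\}=E_0(c)\subseteq\dots\subseteq E_N(c)$.
\begin{enumerate}
\item[(i)] There are numbers $s_c\in[0,1]$ such that, for each step $\sigma=(h,v,v')$ over $x$, the path $f_\sigma$ $2\eta$-follows $\mu_x$ from $s_{c(v)}$ to $s_{c(v')}$.
\item[(ii)] For each $h\in\Gamma$, the image $A$ of any initial segment of $\ell_{x,c}(hw_{N+1})$ satisfies $E_k(c)\subseteq A\subseteq[E_k(c)]_\eta$ for some $k\leq N$.
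\end{enumerate}
\end{lemma}

\begin{proof}
Fix $c$ and $h$, and write $C^k=C^k_{x,c}$ and $L^k=\ell_{x,c}(hw_k)$. Call $k$ {\bf full} if $k=0$ or $D\subseteq hH_k$. The full numbers form an initial segment of $\{0,\dots,N+1\}$, and all of these numbers are full if $h\in G$. Since $D\subseteq gD^2$ for $g\in D$,
\begin{equation}\label{E:full}
\hbox{if $hw_{N+1}$ has a visible letter of level $k+1$, then $k$ is full.}
\end{equation}

We prove (ii) first. If the segment enters no visible letter, take $k=0$. Otherwise, let $k+1$ be the highest level of a visible letter that it enters. Then $k$ is full, and the segment begins with $L^k$. So it traverses all visible letters of levels at most $k$, whence $E_k(c)\subseteq A$. The other inclusion follows from (L1).

We turn to (i). A {\bf port} of $C^k$ is an end of its parameter interval or an instant separating two consecutive letters. Thus $C^0$ has one port, and each port of $C^{k+1}$ is a port of one of its $n+1$ copies of $C^k$. We have
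\[
L^{k+1}=L^k\cdot l_1\cdot L^k\cdots l_m\cdot L^k,
\]
where the $l_j$ are loops of letters of level $k+1$. A {\bf $k$-block} is a subpath of this product that begins and ends with one of the displayed copies of $L^k$, possibly the same one. We claim that
\begin{equation}\label{E:block}
\begin{split}
&\hbox{if $k\leq N$ is full, then each $k$-block $\eta$-follows $C^k$}\\
&\hbox{from any port to any port.}
\end{split}
\end{equation}

By (L1), each $l_j$ $\eta$-follows $C^k$ between some two ports. Indeed, if its letter is visible and $k\geq1$, it follows the corresponding letter of level $k$; otherwise it follows $C^k$ by staying at a port. So, for each $k$, it suffices to prove \eqref{E:block} for the block $L^k$. We do this by induction, the case $k=0$ being trivial.

Suppose that $k+1\leq N$ is full. To get from one port of $C^{k+1}$ to another, we need to move between ports within copies of $C^k$, and to cross at most $n$ letters of level $k+1$, forward or backward. By (L2), each crossing is the loop of a visible letter of level $k+1$. Since $k+1$ is full, each of the $n$ repetitions in $l_1,\dots,l_m$ contains all these loops. So the required crossings form a subsequence of $l_1,\dots,l_m$. What remains of $L^{k+1}$ before, between, and after them are $k$-blocks, which make the required moves within the copies of $C^k$. This proves \eqref{E:block}.

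A {\bf station} for $c$ is an interval between consecutive points of $M$ on which $\mu_x$ is within $\eta$ of $C^N$. Its ports are those of $C^N$. Stations exist by Lemma~\ref{L:fix} applied to the pattern of a step $(e,v,v)$. Let $s_c$ be the left end of one of them, chosen independently of $h$.

Let $k\leq N$ be largest among the full numbers not exceeding $N$. By \eqref{E:full}, $L^{N+1}$ is a concatenation of constant loops and copies of the $k$-block $L^{k+1}$. Since $C^N$ begins with $C^k$, \eqref{E:block} shows that $L^{N+1}$ $2\eta$-follows $\mu_x$ from $s_c$ to $s_c$. With \eqref{E:far} and \eqref{E:f}, this proves (i) for $h\notin G$.

Let $h\in G$, and let $I,I'$ be stations for $c$ with left ends $s,s'$. The letter $(N+1,e,(s,s'))$ occurs in $hw_{N+1}$. Both $\mu_x(s)$ and $\mu_x(s')$ are within $\eta$ of $c_e$. So, by (L3), the loop of this letter $\eta$-follows $\mu_x$ from $s$ to $s'$. The parts of $L^{N+1}$ before and after it are $N$-blocks. Hence $L^{N+1}$ $2\eta$-follows $\mu_x$ from any port of $I$ to any port of $I'$.

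Now let $\sigma=(h,v,v')$, with $h\in G$, have the $i$-th pattern. The first factor in \eqref{E:f} takes us from $s_{c(v)}$ to the right end of the second interval of the $i$-th group. The second factor follows the third interval. The last factor takes us from the left end of the fourth interval to $s_{c(v')}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bond}]
Let $F'=GF^{-1}F\cup DH_1^{-1}$. If $\sigma$ is a step at $h\notin F'$, then $hw_{N+1}$ has no visible letter, and $f_\sigma$ is constant. In general, $f_\sigma$ is determined by $x$, $h$, and the pattern of $\sigma$, and \eqref{E:f} is continuous in $x$. So the paths $f_\sigma$ are equicontinuous. By (F1), there is a continuous $\kappa\colon[0,1]\to[0,1]$, fixing $0$ and $1$, such that for all $\sigma$ and all intersecting closed intervals $I,I'$,
\begin{equation}\label{E:crook}
f_\sigma(\kappa(I))\subseteq[f_\sigma(\kappa(I'))]_\eta\;\hbox{ or }\;f_\sigma(\kappa(I'))\subseteq[f_\sigma(\kappa(I))]_\eta.
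\end{equation}
Choose a chain $\cC$ refining $\cB$, with mesh $\delta<\min(\epsilon/4,\eta/2)$, such that $d(x,x')\leq2\delta$ implies that $\mu_x$ and $\mu_{x'}$ are uniformly within $\eta$. As in the proof of Theorem~\ref{T:lift}, a refinement map $\rho$ sends $V_\cC$ to $V$.

If $y\in V_\cC$ lies over $x$ and has image $v\in V$, put $\Theta(y)=(x,\omega(v))$ and $f(y)=u(v)$. Otherwise $y=(x,\xi)$ has one coordinate $\xi(h)=j+s$ with $j\in\bbZ$ and $0<s<1$. Replacing it by $j$ and by $j+1$ gives two points of $V_\cC$, whose images $v,v'$ form a step $\sigma=(h,v,v')$. Put
\[
\Theta(y)=\big(x,\Pi_\sigma(\kappa(s))\big)\;\hbox{ and }\;f(y)=f_\sigma(\kappa(s)).
\]
Then $\Theta$ is equivariant, and $f(y)\in T$ projects to the $F$-coordinates of $\Theta(y)$.

By the choice of $F'$, the value $f(x,\xi)$ depends only on $(x,\xi\rest F')$. The set of these pairs is a finite union of products of a closed subset of $X$ with a vertex or a closed edge of $Q_{F'}$, and $f$ is continuous on each product. So $f$ is continuous. By equivariance, all coordinates of $\Theta$ are continuous. Point (i) holds because, for a step $\sigma$ at $e$, the path $\Pi_\sigma$ moves only coordinates in $H_1F\cup F^{-1}F$.

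Fix $x$. On $\pi^{-1}(x)$, the map $f$ factors through the finite graph
\[
\mathcal G=\{\xi\rest F'\mid(x,\xi)\in Y_\cC\},
\]
and we regard it as a map on $\mathcal G$. Each vertex of $\mathcal G$ has a well-defined type. On an edge in direction $h$, $f$ has the form $f_\sigma\circ\kappa$ for a step $\sigma$ at $h$. Send each vertex of type $c$ to $s_c$, and extend over the edges by Lemma~\ref{L:follow}(i). This gives a continuous $t\colon\mathcal G\to[0,1]$ with
\begin{equation}\label{E:t}
d(f,\mu_x\circ t)\leq2\eta.
\end{equation}
Point (ii) follows from \eqref{E:t} and \eqref{E:eta}.

For (iii), we show that, if $K,K'$ are intersecting subcontinua of $\mathcal G$, then one of $f(K),f(K')$ lies in the closed $3\eta$-neighborhood of the other.

Assume first that each of $K,K'$ contains a vertex. We get the bound $2\eta$ in this case. By \eqref{E:t}, we may assume that neither $f(K)$ nor $f(K')$ contains the image of $\mu_x$. Each of $K,K'$ is a finite union of possibly degenerate arcs that start at a vertex and run along one edge. If the direction of the edge is in $G$, then by (L3) the first and the last factor in \eqref{E:f} each cover the image of $\mu_x$. So $\kappa$ maps such an arc into $[0,1/3)$ or into $(2/3,1]$. In particular, the continuum $K\cup K'$ contains no whole edge with direction in $G$. By \eqref{E:far}, all its vertices have the same type $c$. Moreover, each of our arcs has the same image under $f$ as an initial segment of some $\ell_{x,c}(hw_{N+1})$; for $h\notin G$, this follows from \eqref{E:far} and \eqref{E:f}. By Lemma~\ref{L:follow}(ii), there are $k,k'$ with
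\[
E_k(c)\subseteq f(K)\subseteq[E_k(c)]_\eta\;\hbox{ and }\;E_{k'}(c)\subseteq f(K')\subseteq[E_{k'}(c)]_\eta,
\]
which gives the conclusion.

Assume now that $K$ lies in the interior of an edge. Let $K''$ be a component, meeting $K$, of the intersection of $K'$ with the closed edge. If $f(K)\subseteq[f(K'')]_\eta$, we are done. Otherwise $f(K'')\subseteq[f(K)]_\eta$ by \eqref{E:crook}. If $K''=K'$, we are done again. If not, then $K''$ contains a vertex, and we apply the previous case to $K\cup K''$ and $K'$. This proves (iii).

Finally, let $K$ be as in (iv), let $(x,\xi)\in K$, and let $y\in\pi^{-1}(x)$. By \eqref{E:t}, $f(y)$ is within $2\eta$ of $\mu_x(t_0)$ for some $t_0$. The letter $(N+1,e,(0,1))$ occurs in $w_{N+1}$. So, by (L3), there is $s\in(0,1)$ such that
\[
f(x',\xi')=\mu_{x'}(t_0)\;\hbox{ for all }(x',\xi')\in Y_\cC\hbox{ with }\xi'(e)\in s+\bbZ.
\]
For $(x',\xi')\in Y_\cC$, the inequality $|\xi'(e)-\xi(e)|\leq1$ implies $d(x,x')\leq2\delta$. Since $\diam\pi(K)>4\delta$, this inequality fails somewhere on $K$. As $K$ is connected, it contains a point $y'=(x',\xi')$ with $\xi'(e)\in s+\bbZ$ and $|\xi'(e)-\xi(e)|\leq1$. Then $d(x,x')\leq\eta$ and $d(f(y),f(y'))\leq3\eta$, so (iv) follows from \eqref{E:eta}.
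\end{proof}

\section{Dense conjugacy classes---the torsion-free case}\label{S:dense}

\subsection{Extensions with a wandering open set}

A continuous surjection $\pi$ between compact metric spaces is {\bf atomic} if $K=\pi^{-1}(\pi(K))$ for each continuum $K$ with $\pi(K)$ non-degenerate.

\begin{theorem}\label{T:wand}
There exist a $\Gamma$-pseudoarc $Z$, an equivariant atomic surjection $\pi\colon Z\to X$ with connected fibers, and an open set $U\subseteq Z$ such that the sets $gU$, $g\in\Gamma$, are pairwise disjoint and their union $\Gamma U$ meets each non-degenerate subcontinuum of $Z$.
\end{theorem}

\begin{proof}
Starting with any chain $\cA_0$, apply Theorem~\ref{T:bond} repeatedly to get maps $Y_{\cA_{j+1}}\to Y_{\cA_j}$. At stage $j$, use $\epsilon_j<2^{-j}$ so small that points of $Y_{\cA_j}$ within $\epsilon_j$ have images within $2^{-j}$ in all the preceding spaces. Let $Z$ be the inverse limit, with the induced action and the induced map $\pi\colon Z\to X$.

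The fibers of $\pi$ are inverse limits of non-empty continua, so they are non-empty continua. By Theorem~\ref{T:bond}(ii), each fiber has maps into $[0,1]$ with arbitrarily small point preimages. By (iii), any two intersecting subcontinua of a fiber are nested. So each fiber is a point or a pseudoarc. By (iv), $\pi$ is atomic. By Lemma~\ref{L:atomic}, $Z$ is a pseudoarc.

Let $U_j\subseteq Z$ be the preimage of $U_{\cA_j}$, and let $W=\bigcup_j\Gamma U_j$. On a continuum disjoint from $W$, all grid coordinates at all stages are integers, so they are constant. Its image in $X$ then lies in the closure of a link of each $\cA_j$, so the continuum is a point. Thus each non-degenerate subcontinuum of $Z$ meets the open set $W$, and therefore contains a non-degenerate subcontinuum of $W$.

By Theorem~\ref{T:bond}(i), $\Gamma U_j\subseteq\Gamma U_{j+1}$, and $U_{j+1}$ meets only finitely many translates of $U_j$. By induction, so does $U_{j'}$ for each $j'\geq j$. Hence, for each $j$, the disjoint family $(gU_j)_{g\in\Gamma}$ is locally finite in $W$.

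Since $\dim Z=1$, we can cover $\bigcup_jU_j$ by open sets $W_i$, $i\in\bbN$, such that $\dim\partial W_i\leq0$ and each $\overline{W_i}$ lies in some $U_j$. The sets $\Gamma\overline{W_i}$ are closed in $W$, so
\[
U=\bigcup_i\Big(W_i\setminus\bigcup_{i'<i}\Gamma\overline{W_{i'}}\Big)
\]
is open. Its translates are pairwise disjoint. Considering, for $z\in W$, the least $i$ with $z\in\Gamma\overline{W_i}$, we see that $W\setminus\Gamma U\subseteq\bigcup_i\Gamma\partial W_i$. By the countable sum theorem, this set has dimension at most $0$, so it contains no non-degenerate continuum.
\end{proof}

\subsection{Common extensions and density}

\begin{lemma}\label{L:two}
If $X$ and $X'$ are $\Gamma$-pseudoarcs, then some $\Gamma$-pseudoarc maps continuously and equivariantly onto $X\times X'$.
\end{lemma}

\begin{proof}
Take $Z$ and $U$ from Theorem~\ref{T:wand}. It suffices to map onto $Z\times X'$. By Lemma~\ref{L:qpsi}, there are continuous maps $q\colon P\to Z$ and $\psi\colon P\to X'$ such that each $q^{-1}(z)$ is a pseudoarc mapped by $\psi$ onto $X'$. Let
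\[
\Omega=\Gamma\times q^{-1}(U),
\]
with $\Gamma$ discrete and acting on the first coordinate, and let $\Omega\cup\{\infty\}$ be its one-point compactification. Define $E\subseteq Z\times X'\times(\Omega\cup\{\infty\})$ by
\[
E=\big\{\big(gq(y),g\psi(y),(g,y)\big)\mid(g,y)\in\Omega\big\}\cup\big((Z\setminus\Gamma U)\times X'\times\{\infty\}\big).
\]
The set $E$ is invariant under the diagonal action. It is closed: if $g_jq(y_j)$ converges to a point of $gU$, then eventually $g_j=g$ and $y_j$ stays in a compact subset of $q^{-1}(U)$, so $(g_j,y_j)$ does not tend to $\infty$. The projection $E\to Z\times X'$ is onto. The projection $\phi\colon E\to Z$ has pseudoarcs as fibers, and over $gU$ it is a copy of $q\colon q^{-1}(U)\to U$. By Lemma~\ref{L:atomic}, it remains to show that $\phi$ is atomic.

Let $K\subseteq E$ be a continuum with $\phi(K)$ non-degenerate, and let $z\in\phi(K)$. Suppose first that $z\in gU$. By boundary bumping, $K$ has a subcontinuum in $\phi^{-1}(gU)$ that meets $\phi^{-1}(z)$ and is not contained in it. Since $\phi^{-1}(gU)$ embeds in $P$, this subcontinuum contains $\phi^{-1}(z)$.

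Suppose now that $z\notin\Gamma U$. There are arbitrarily small non-degenerate subcontinua of $\phi(K)$ containing $z$, so there are $z_j\in\phi(K)\cap\Gamma U$ with $z_j\to z$. Let $x'\in X'$. By the first case, $K$ has a point over $(z_j,x')$ for each $j$, so it has a point over $(z,x')$. The only such point of $E$ is $(z,x',\infty)$. Hence $\phi^{-1}(z)\subseteq K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:joint}]
Let $P_0=(P,\alpha_0)$. By Lemma~\ref{L:two}, there are $\Gamma$-pseudoarcs $P_{i+1}$ with equivariant surjections $P_{i+1}\to P_i\times(P,\alpha_{i+1})$. The inverse limit of the $P_i$ is non-degenerate, chainable, and hereditarily indecomposable, so it is a $\Gamma$-pseudoarc. Its natural map to $\prod_i(P,\alpha_i)$ is onto each finite subproduct. By compactness, it is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Theorem~\ref{T:joint} to a dense sequence $(\alpha_i)$ in $\Act(\Gamma,P)$. We get $\alpha$ and continuous surjections $\phi_i\colon P\to P$ with $\phi_i\alpha(g)=\alpha_i(g)\phi_i$. Fix $i$. By (F3), there are $h_j\in\Homeo(P)$ converging uniformly to $\phi_i$. For each $g\in\Gamma$, in the supremum metric,
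\[
d\big(h_j\alpha(g)h_j^{-1},\alpha_i(g)\big)=d\big(h_j\alpha(g),\alpha_i(g)h_j\big)\to d\big(\phi_i\alpha(g),\alpha_i(g)\phi_i\big)=0.
\]
So the closure of the conjugacy class of $\alpha$ contains every $\alpha_i$.
\end{proof}

\section{Groups with no dense conjugacy class of actions}\label{S:neg}

The obstruction is that fixed point sets of periodic homeomorphisms of $P$ are continua, so any two of them are nested or disjoint.

\begin{proof}[Proof of Theorem~\ref{T:neg}]
For $\alpha\in\Act(\Gamma,P)$, let $K_i$ be the set of fixed points of $\alpha(a_i)$. The sets
\[
\mathcal U=\{\alpha\mid K_1\cap K_3=\emptyset\}\;\hbox{ and }\;\mathcal V=\{\alpha\mid K_2\cap K_4=\emptyset\}
\]
are invariant under conjugation, and they are open by compactness of $P$. It suffices to show that they are disjoint and non-empty.

By (F5), each $K_i$ is a non-empty continuum. For $i=1,2,3$, the map $\alpha(a_{i+1})$ preserves $K_i$, so it has a fixed point there by (F5). Thus $K_i\cap K_{i+1}\neq\emptyset$. In particular, $K_2$ and $K_3$ are nested. If $K_2\subseteq K_3$, then $K_1$ meets $K_3$. If $K_3\subseteq K_2$, then $K_2$ meets $K_4$. So $\mathcal U\cap\mathcal V=\emptyset$.

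By (F5), there is a homeomorphism of $P$ of order $p$, and its fixed points form a proper subcontinuum. Let $a,b\in P$ be as in (F1). By homogeneity, this homeomorphism has conjugates $f$ and $f'$ fixing $a$ and $b$, respectively. Their fixed point sets are disjoint, since otherwise the larger one would be a proper subcontinuum containing $a$ and $b$. Sending $(a_1,a_2,a_3,a_4)$ to $(f,{\rm id},f',{\rm id})$ gives an element of $\mathcal U$, and sending it to $({\rm id},f,{\rm id},f')$ gives an element of $\mathcal V$.
\end{proof}

\begin{remark}
Theorem~\ref{T:wand} characterizes the torsion-free groups among countable groups. Suppose that $g\neq e$ has finite order and that the conclusion holds for the trivial action on $X$. By (F5), the fixed points of $g$ in $Z$ form a continuum meeting every fiber. This continuum is non-degenerate and misses $\Gamma U$, a contradiction.
\end{remark}

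\appendix

\section{Facts about the pseudoarc}\label{A:pseudo}

A non-degenerate continuum is {\bf chainable} if it has continuous maps into $[0,1]$ with arbitrarily small point preimages. A continuum is {\bf hereditarily indecomposable} if any two intersecting subcontinua are nested. By \cite{B2}, these two properties characterize $P$. In particular, each non-degenerate subcontinuum of $P$ is a pseudoarc. For general continuum theory, including boundary bumping, see \cite{Na}. We use the following results.

\begin{enumerate}
\item[(F1)] (The standard construction, and homogeneity; \cite{B1}, \cite{B2}.) For each $\delta>0$, there is a continuous $\kappa\colon[0,1]\to[0,1]$, fixing $0$ and $1$, that is $\delta$-crooked: for all $s<t$ there are $s\leq s'\leq t'\leq t$ with $|\kappa(s')-\kappa(t)|<\delta$ and $|\kappa(t')-\kappa(s)|<\delta$. Consequently, for intersecting closed intervals $I,I'$, one of $\kappa(I),\kappa(I')$ lies in the closed $\delta$-neighborhood of the other. The space $P$ is an inverse limit of such maps. So it has points $a,b$ and maps onto $[0,1]$ with arbitrarily small point preimages sending $a$ to $0$ and $b$ to $1$. No proper subcontinuum contains both $a$ and $b$. The space $P$ is homogeneous.

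\item[(F2)] A continuum $E$ has {\bf span zero} if each subcontinuum of $E\times E$ whose two projections are nested meets the diagonal. A non-degenerate continuum is a pseudoarc if and only if it is hereditarily indecomposable and has span zero \cite[Theorem~1]{HO}.

\item[(F3)] Each chainable continuum $Y$ is a continuous image of $P$ \cite{Mi}. For continuous surjections $f_1,f_2\colon P\to Y$ and $\epsilon>0$, there is $h\in\Homeo(P)$ with $d(f_1,f_2\circ h)<\epsilon$ \cite{IS}.

\item[(F4)] There is an open continuous surjection $P\to P$ all of whose fibers are pseudoarcs \cite{L2}.

\item[(F5)] The fixed point set of a periodic homeomorphism of a tree-like continuum, in particular of a subcontinuum of $P$, is a non-empty continuum \cite{FM}. For each prime $p$, there is a homeomorphism of $P$ of order $p$ \cite{L1}.
\end{enumerate}

The next two lemmas are routine consequences of these results. We include proofs since we need these exact formulations.

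\begin{lemma}\label{L:atomic}
Let $\pi\colon E\to P$ be an atomic surjection from a compact metric space, with each fiber a point or a pseudoarc. Then $E$ is a pseudoarc.
\end{lemma}

\begin{proof}
The space $E$ is connected, since $P$ and the fibers are. Each subcontinuum of $E$ lies in a fiber or is the full preimage of a subcontinuum of $P$. So $E$ is hereditarily indecomposable. By (F2), it remains to check that $E$ has span zero.

Let $K\subseteq E\times E$ be a continuum with nested projections. Its image in $P\times P$ meets the diagonal, so $K$ meets $E_0\times E_0$ for some fiber $E_0$. If $K\subseteq E_0\times E_0$, we use that $E_0$ has span zero. Otherwise, let $K_0$ be a component of $K\cap(E_0\times E_0)$. By boundary bumping, there are continua $K_j$, $j\geq1$, with $K_0\subsetneq K_j\subseteq K\cap[K_0]_{1/j}$. One of the projections of $K_j$ meets both $E_0$ and its complement, so it contains $E_0$. Passing to the limit, one of the projections of $K_0$ equals $E_0$. Since $E_0$ has span zero, $K_0$ meets the diagonal.
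\end{proof}

\begin{lemma}\label{L:qpsi}
There are continuous maps $q,\psi\colon P\to P$ such that, for each $z\in P$, the set $q^{-1}(z)$ is a pseudoarc and $\psi(q^{-1}(z))=P$.
\end{lemma}

\begin{proof}
Take $q$ from (F4). Since $q$ is open, the diameters of its fibers have a positive lower bound. So there are a continuous surjection $\chi\colon P\to[0,1]$ and $n\geq1$ such that $\chi$ maps each fiber of $q$ onto an interval of length more than $5/n$.

Let $Y$ be a row of $n$ copies of $P$, with consecutive copies glued alternately at $b$ and at $a$. By (F1), $Y$ is chainable, and there is a continuous $\nu\colon Y\to[0,n]$ mapping the $i$-th copy onto $[i-1,i]$. By (F3), there is a continuous $\psi_0\colon P\to Y$ with $|\nu\circ\psi_0-n\chi|<1$. If $K$ is the image under $\psi_0$ of a fiber of $q$, then $\nu(K)$ has length more than $3$. So $K$ contains both gluing points of some copy. Its intersection with that copy is connected, so it is the whole copy. Let $\psi$ be $\psi_0$ followed by the map $Y\to P$ that is the identity on each copy.
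\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} T. Bice, M. Malicki, {\em Homeomorphisms of the pseudoarc}, arXiv:2412.20401.

\bibitem{B1} R. H. Bing, {\em A homogeneous indecomposable plane continuum}, Duke Math. J. 15 (1948), 729--742.

\bibitem{B2} R. H. Bing, {\em Concerning hereditarily indecomposable continua}, Pacific J. Math. 1 (1951), 43--51.

\bibitem{DMT} M. Doucha, J. Melleray, T. Tsankov, {\em Dense and comeager conjugacy classes in zero-dimensional dynamics}, arXiv:2507.05474.

\bibitem{FM} J. B. Fugate, T. B. McLean, {\em Compact groups of homeomorphisms on tree-like continua}, Trans. Amer. Math. Soc. 267 (1981), 609--620.

\bibitem{Ho} M. Hochman, {\em Rohlin properties for $\bbZ^d$-actions on the Cantor set}, arXiv:0901.3604.

\bibitem{HO} L. C. Hoehn, L. G. Oversteegen, {\em A complete classification of homogeneous plane continua}, Acta Math. 216 (2016), 177--216.

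\bibitem{IS} T. Irwin, S. Solecki, {\em Projective Fra\"iss\'e limits and the pseudo-arc}, Trans. Amer. Math. Soc. 358 (2006), 3077--3096.

\bibitem{Kw} A. Kwiatkowska, {\em Large conjugacy classes, projective Fra\"iss\'e limits, and the pseudo-arc}, Israel J. Math. 201 (2014), 85--97.

\bibitem{L1} W. Lewis, {\em Periodic homeomorphisms of chainable continua}, Fund. Math. 117 (1983), 81--84.

\bibitem{L2} W. Lewis, {\em Continuous curves of pseudo-arcs}, Houston J. Math. 11 (1985), 91--99.

\bibitem{Ma} M. Malicki, {\em Rokhlin properties in homeomorphism groups of compact metric spaces}, arXiv:2608.10960.

\bibitem{Mi} J. Mioduszewski, {\em A functional conception of snake-like continua}, Fund. Math. 51 (1962), 179--189.

\bibitem{Na} S. B. Nadler, Jr., {\em Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{PS} M. Po\'or, S. Solecki, {\em Homeomorphisms of continua through projective Fra\"iss\'e limits}, arXiv:2511.01273.

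\end{thebibliography}

\end{document}
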